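\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Multiple components in degenerations of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar, Laza, Sacc\`a and Voisin proved that if a component of the central fiber of a projective degeneration of hyper-K\"ahler manifolds has multiplicity one and is birational to a hyper-K\"ahler manifold $Z$, then the smooth fibers are deformations of $Z$. We determine the multiplicities for which this statement is true: it holds for every multiplicity other than $2$ and $3$, and it fails for these two. When $Z$ is of a known deformation type, there are exactly two exceptional cases, one in dimension four and one in dimension six. The main step is a bound, valid for all deformation types, on the degree of a cyclic rational cover between hyper-K\"ahler manifolds.
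\end{abstract}
\maketitle

\section*{Introduction}
This paper is about recognizing the deformation type of a hyper-K\"ahler manifold from a singular specialization. Hyper-K\"ahler manifolds are compact and irreducible. A \emph{degeneration} is a surjective projective morphism $\cX\to\Delta$ from a connected normal complex space to a disk, smooth over $\Delta^*$ with hyper-K\"ahler fibers $X_t$ of dimension $2n$. Huybrechts \cite{Hu} showed that birational hyper-K\"ahler manifolds are deformation equivalent. His theorem extends to degenerations as follows.

\begin{theo}[{Koll\'ar--Laza--Sacc\`a--Voisin \cite[Theorem 0.2]{KLSV}}]\label{klsv}
If a component of multiplicity $1$ of the central fiber of a degeneration is birational to a hyper-K\"ahler manifold $Z$, then $X_t$ is deformation equivalent to $Z$.
\end{theo}

(Normality is not assumed in \cite{KLSV}, but normalization is an isomorphism at the general point of such a component.) The hypothesis on the multiplicity is there because base change replaces a multiple component by a cover \cite[Remark 0.5]{KLSV}. Our main result says for which multiplicities the conclusion holds.

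\begin{theo}\label{main}
Let $\cX\to\Delta$ be a degeneration. Suppose that a component of multiplicity $m$ of the central fiber is birational to a hyper-K\"ahler manifold $Z$. Then $X_t$ is deformation equivalent to $Z$, unless
$$n=2\ \text{ and }\ m=3,\qquad\text{or}\qquad n\ge3\ \text{ and }\ m=2.$$
In these two cases $X_t$ is never deformation equivalent to $Z$, and the pairs $(n,m)=(2,3)$ and $(3,2)$ occur. Thus Theorem \ref{klsv} holds for components of multiplicity $m$ if and only if $m\notin\{2,3\}$.
\end{theo}

No assumption is made on the deformation type or on the Betti numbers. The exceptions are further restricted by the next result. The \emph{known types} are $K3^{[n]}$, $\Kum^n$, OG6 and OG10.

\begin{theo}\label{exceptions}
In the situation of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(i)] If $(n,m)=(2,3)$, then $X_t$ has the Betti numbers of $K3^{[2]}$, and $Z$ has those of $\Kum^2$.
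\item[(ii)] If $(n,m)=(3,2)$, then, up to rescaling the variable, $X_t$ has the Riemann--Roch polynomial of $K3^{[3]}$, and $Z$ has that of OG6.
\item[(iii)] If $n\ge3$, $m=2$ and $Z$ is of a known type, then $Z$ is of type OG6 and $X_t$ is of type $K3^{[3]}$.
\end{itemize}
\end{theo}

So no hypothesis on the multiplicity is needed when $Z$ is of type $K3^{[n]}$, OG10, or $\Kum^n$ with $n\geq3$. This covers the deformation types in all the applications of \cite[Section 5]{KLSV}. In case (i), the recent preprint \cite{FWZ} implies that $X_t$ is of type $K3^{[2]}$.

For $n\ge2$, we prove Theorem \ref{main} by showing that the other multiplicities $m>1$ do not occur. Call a dominant rational map $Y\dashrightarrow Z$ of projective hyper-K\"ahler manifolds a \emph{cyclic cover} if $\bC(Y)/\bC(Z)$ is a finite cyclic Galois extension. A component of multiplicity $m$ gives a cyclic cover of degree $m$, and conversely (Propositions \ref{reduction} and \ref{converse}). The central result is then the following.

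\begin{theo}\label{covers}
Let $Y\dashrightarrow Z$ be a cyclic cover of degree $m>1$ between hyper-K\"ahler manifolds of dimension $2n\ge4$. Then $m=3$ if $n=2$, and $m=2$ if $n\ge3$.
\end{theo}

\begin{rema}
The two covers behind our examples are known. The triple cover is due to Namikawa \cite[1.7(iv)]{Na1} and was studied by Kawatani \cite{Kwt}. The double cover is due to Mongardi--Rapagnetta--Sacc\`a \cite{MRS}. Cyclicity is essential in Theorem \ref{covers}: Floccari \cite{Fl} constructed covers from $\Kum^3$ type to $K3^{[3]}$ type with group $(\bZ/2)^5$. Rational Galois covers of hyper-K\"ahler manifolds are studied by Verni \cite{Ver}, and quotients of Hilbert schemes and generalized Kummer varieties by induced automorphisms in \cite{BGMM}.
\end{rema}

\begin{rema}
One would like to know that $(K3^{[2]},\Kum^2)$ and $(K3^{[3]},\mathrm{OG6})$ are the only exceptional pairs of deformation types. We do not prove this. In particular, we do not exclude $m=2$ in dimension at least $8$ with $Z$ of an unknown type. Proposition \ref{double} lists conditions that such a $Z$ would satisfy.
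\end{rema}

The idea of the proof of Theorem \ref{covers} is that the Fujiki relations force certain products of exceptional divisors to be nonzero, while these products vanish for quotients of smooth varieties (Section \ref{secprelim}). The difficulty is that the Galois group acts regularly only on a singular model of $Y$ (Section \ref{seccovers}). We study its singularities in codimension four and six in Sections \ref{secfour} and \ref{secsix}, and prove Theorem \ref{covers} in Section \ref{secproof}. Section \ref{secdouble} treats double covers, and Section \ref{secexamples} contains the examples.

\section{Symplectic varieties and Fujiki relations}\label{secprelim}
Symplectic varieties are meant in the sense of \cite{Bea}. This class is stable under finite quotients preserving the symplectic form $\sigma$. A projective symplectic variety is \emph{primitive} if $h^1(\cO)=0$ and $\sigma$ spans the space of reflexive $2$-forms. Resolutions are projective. A \emph{terminalization} is a $\bQ$-factorial terminalization; these exist by \cite[Corollary 1.4.3]{BCHM}, as do small $\bQ$-factorializations. We use the following facts.

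\smallskip
\noindent(S1) The components of the singular locus of a symplectic variety have even codimension, and their normalizations are symplectic. The variety is terminal if and only if it is smooth in codimension $3$. A symplectic resolution is semismall: a subvariety of codimension $c$ has image of codimension at most $2c$. See \cite{Kal,Na2}.

\smallskip
\noindent(S2) If a projective symplectic variety is birational to a hyper-K\"ahler manifold, all its terminalizations are hyper-K\"ahler manifolds (\cite{Na3}, \cite[Section 6]{GLR}). Birational maps between hyper-K\"ahler manifolds are isomorphisms in codimension $1$.

\smallskip
\noindent(S3) Let $M\to X$ be a small symplectic resolution and $T$ a component of $\Sing X$ of codimension $4$. Near a general point of $T$, the resolution is analytically the product of a polydisk with the contraction
$$T^*\bP^2\to\cN:=\{x\in\mathfrak{sl}_3:\operatorname{rk}x\le1\}.$$
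This is \cite[Theorem 1.1]{WW}, applied to the transversal slice of \cite[Theorem 2.3]{Kal}. The cone $\cN$ has two small resolutions, related by the Mukai flop. If $M\to X$ factors through a normal birational model $M_0$, then each codimension $4$ component of $\Sing M_0$ dominates a codimension $4$ component of $\Sing X$. Indeed, its preimage in $M$ has codimension $2$, and $M\to X$ is semismall.

\smallskip
\noindent(S4) If $M$ is a projective hyper-K\"ahler manifold of dimension $2n$, every component of $\mathrm{Hom}(\bP^1,M)$ parameterizing nonconstant maps has dimension at least $2n+1$ \cite[Section 2.1]{WW}. Hence, if the small deformations of a rational curve $C$ stay in a subset of codimension $c$, those through a given point of $C$ form a family of dimension at least $(2n+1)-(2n-c)-2=c-1$.

\smallskip
\noindent(S5) Let $M\to X$ be a small resolution with $M$ projective hyper-K\"ahler, and $D$ a $\bQ$-divisor. By \cite{BCHM}, the $D$-minimal model program over $X$ with scaling terminates, and $D$ becomes relatively semiample. By (S2), its steps are flops between hyper-K\"ahler manifolds. If $D$ is nef on the fiber over $x\in X$, every step is an isomorphism near that fiber. In particular, the image of $D$ is $\bQ$-Cartier at $x$ if and only if $D$ is numerically trivial on the fiber.

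\smallskip
\noindent(S6) Let $W$ be a $\bQ$-factorial terminal primitive symplectic variety of dimension $2n$, with Beauville--Bogomolov form $q$. Then $\int x^{2n}$ is a positive multiple of $q(x)^n$, and $q$ is hyperbolic on $N^1(W)$. There is a polynomial $R_W$ with $\chi(W,L)=R_W(q(L))$ for line bundles $L$. If $\Omega$ is a component of $\Sing W$ of dimension $2k$, then $\int_\Omega x^{2k}$ is a positive multiple of $q(x)^k$. These are the Fujiki relations of \cite{Mat} and \cite[Section 5]{BL2}. They apply to $\Omega$ because it follows $W$ in all small locally trivial deformations, so that its class stays of Hodge type.

\begin{lem}\label{fujiki}
Let $W\to W_0$ be a terminalization of a primitive symplectic variety of dimension $2n$.
\begin{itemize}
\item[(a)] Let $D_1,\dots,D_k$, $k\le n$, be nonzero effective exceptional divisors, and let $B\subset W_0$ be closed of codimension $>2k$ (possibly empty). Then $D_1\cdots D_k$ is nonzero in the Chow group of the preimage of $W_0\setminus B$.
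\item[(b)] Let $E$ be an exceptional prime divisor and $\Omega$ a component of $\Sing W$ of dimension $2k>0$. Then the image of $E\cap\Omega$ in $W_0$ is nonempty, of dimension at least $2k-2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $A$ be the pullback of a very ample divisor. Exceptional divisors lie in the negative definite space $A^\perp\subset N^1(W)_{\mathbb R}$. For $D\in A^\perp$, the number $D^{2k}A^{2n-2k}$ is a fixed nonzero multiple of $q(D)^k$, hence of the average of $q(D,v)^{2k}$ over the unit sphere of $A^\perp$. By polarization, $(D_1\cdots D_k)^2A^{2n-2k}$ is a nonzero multiple of the average of $\prod q(D_i,v)^2$. So it is nonzero. An intersection of $2n-2k$ general hyperplanes misses $B$, which gives (a). Similarly $\int_\Omega E^2A^{2k-2}\ne0$, which gives (b).
\end{proof}

\section{From multiple components to cyclic covers}\label{seccovers}
We use the filling theorem \cite[Theorem 0.3]{KLSV}: if the central fiber of a degeneration has a non-uniruled component, then after a finite base change the family is bimeromorphic over the base to a smooth proper family of projective hyper-K\"ahler manifolds. The next argument is the proof of Theorem \ref{klsv} in \cite{KLSV}, keeping track of the Galois action.

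\begin{prop}\label{reduction}
In the situation of Theorem \ref{main}, there is a cyclic cover $Y\dashrightarrow Z$ of degree $m$ with $Y$ deformation equivalent to $X_t$.
\end{prop}
\begin{proof}
Let $V$ be the given component. Choose $N$ divisible by $m$ such that the normalization $\cX_N$ of the base change $t=s^N$ is bimeromorphic to a smooth family $\cY$ as above. Its central fiber $Y$ is deformation equivalent to $X_t$ by \cite{Hu}.

Near a general point of $V$, the space $\cX$ is smooth and $t=ux^m$, where $x$ is an equation of $V$ and $u$ is a unit. There $\cX_N$ is given by $w^m=u$ and $s^{N/m}=wx$. So the preimage $\widetilde V$ of $V$ is generically an \'etale $\mu_m$-torsor over $V$, with the action induced by $\mu_N$. No component of $\widetilde V$ is uniruled, whereas every divisor exceptional over the manifold $\cY$ is. Hence $\widetilde V$ is irreducible and is the strict transform of $Y$.
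\end{proof}

From now on, $Y\dashrightarrow Z$ is a cyclic cover with group $G$ of order $m>1$, and $n\ge2$. The group $G$ acts birationally on $Y$. It preserves $\sigma$, which is pulled back from $Z$. We freely replace $Y$ and $Z$ by birational hyper-K\"ahler manifolds.

\subsection{Equivariant models}
Let $L$ be very ample on $Y$. The section ring of the invariant big divisor $\sum_{g}g^*L$ is finitely generated \cite{BCHM}, and $G$ acts on its Proj, which we call $Y''$. The divisor is the sum of $L$ and a movable divisor, so the birational contraction $Y\dashrightarrow Y''$ is an isomorphism in codimension $1$. Let $Z'$ be a small $\bQ$-factorialization of $Y''/G$, and $Y'$ its normalization in $\bC(Y)$. Then $Y'$ is a symplectic variety, isomorphic to $Y$ in codimension $1$. By (S2) we may assume that there are morphisms
$$Y\longrightarrow Y'\stackrel{\pi}{\longrightarrow}Z'=Y'/G\stackrel{\rho}{\longleftarrow}Z,$$
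where $Y\to Y'$ is a small resolution and $\rho$ is a symplectic resolution. In particular $Y'$ is terminal.

Since $Z'$ is $\bQ$-factorial, the exceptional locus of $\rho$ is a divisor. By semismallness, $\Sing Z'$ has pure codimension $2$. As $\Sing Y'$ has codimension at least $4$, \emph{every singular point of $Y'$ has a nontrivial stabilizer}.

For a subgroup $H\subset G$, let $Y_H$ be the normalization in $\bC(Y)$ of a small $\bQ$-factorialization of $Y'/H$. The morphism $Y_H\to Y'$ is small and $H$-equivariant, $Y_H$ has a small hyper-K\"ahler resolution, and
\begin{equation}\label{invariant}
\text{every $H$-invariant divisor class on $Y_H$ is $\bQ$-Cartier.}
\end{equation}

\subsection{Reflections}
A nontrivial symplectic automorphism is a \emph{reflection} (at $x$) if it fixes pointwise a subvariety of codimension $2$ (through $x$). For linear actions, the following lemma is due to Verbitsky \cite{Vb}.

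\begin{lem}\label{reflections}
Let a finite cyclic group $H$ act faithfully and symplectically on a terminal symplectic variety $X$. If $X/H$ has a symplectic resolution near the image of $x$, then $H_x$ is generated by reflections at $x$, and every element of prime order of $H_x$ is a reflection at $x$. Likewise, $G$ is generated by reflections of $Y'$.
\end{lem}
\begin{proof}
Let $U$ be a small $H_x$-stable neighborhood of $x$, let $M\to U/H_x$ be the resolution, and let $K$ be generated by the reflections at $x$. We may assume that $M$ is simply connected \cite{Ta}. The map $U/K\to U/H_x$ is \'etale in codimension $2$. By semismallness, the normalization of $M$ in $U/K$ is \'etale over $M$ in codimension $1$, hence everywhere by purity. It is connected, so $K=H_x$. The same argument on the simply connected manifold $Z$ gives the assertion on $G$. Finally, if a cyclic group is generated by a collection of subgroups, each element of prime order lies in one of them.
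\end{proof}

\section{Singularities of codimension four}\label{secfour}
\begin{prop}\label{four}
Let $y$ be a general point of a codimension $4$ component $T$ of $\Sing Y'$. Then $G_y$ has order $4$. Its involution lifts near $y$ to every small resolution, and acts in formal coordinates on $T^*\bP^2\times\bC^{2n-4}$ through $\diag(-1,-1,1)\in \mathrm{PGL}_3$. Thus its fixed locus has a component of codimension $2$ meeting the plane over $y$ in a line, and a component of codimension $4$ meeting it in a point.
\end{prop}
\begin{proof}
The group $H=G_y$ is nontrivial and fixes $T$ pointwise. By (S3), the completion of $Y'$ at $y$ is that of the cone $\cN\times\bC^{2n-4}$. Its automorphism group is the semidirect product of the linear automorphisms and a pro-unipotent group. So we may assume that $H$ acts linearly, and only on $\cN$. The leading term of the symplectic form of the slice along $\bP^2\subset T^*\bP^2$ is a multiple of the standard form, since $T_{\bP^2}$ has only scalar endomorphisms. Hence $H$ preserves the standard Poisson bracket, that is, $H\subset\mathrm{Aut}(\mathfrak{sl}_3)$. Inner automorphisms lift to both small resolutions.

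\smallskip
\noindent\emph{Step 1: $H$ is not contained in $\mathrm{PGL}_3$.} Suppose that it is. If $L$ is ample on a small resolution of $Y_H$, then $\sum_{h\in H}h^*L$ is positive on the plane over $y$. By \eqref{invariant} this plane is not contracted in $Y_H$, so $Y_H$ is smooth over $y$.

The map $Y'/H\to Z'$ is \'etale on a Zariski neighborhood $U$ of the image of $y$. So $Z\times_{Z'}U$ is a symplectic resolution of $U$, and any terminalization of $U$ is obtained from it by finitely many flops. We claim that these preserve smoothness over the general point of the image $\overline T$ of $T$. The singular locus of a small contraction of a smooth model has codimension at least $4$. After shrinking $U$ around the generic point of $\overline T$, its components have codimension $4$, are finite over $\overline T$, and have everywhere the local form (S3). The flop is then a family of Mukai flops, which proves the claim.

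It follows that $Y_H/H$ has a symplectic resolution near the image of the plane. An element of prime order of $H$ has an isolated fixed point $x$ on the plane. It has no invariants in $T_x\bP^2\oplus T_x^*\bP^2$, so it is not a reflection at $x$. This contradicts Lemma \ref{reflections}.

\smallskip
\noindent\emph{Step 2: the reflections in $H$.} An inner reflection of $\cN$ is conjugate to $\diag(1,1,\zeta)$. If it lies in $H$, it commutes with an outer automorphism by Step 1. It is then conjugate to its inverse in $\mathrm{PGL}_3$, so $\zeta=-1$.

An outer automorphism $\gamma$ has the form $x\mapsto-x^*$, the adjoint being taken for a nondegenerate bilinear form $b$ on $\bC^3$. Define $u$ by $b(v,v')=b(v',uv)$. Then $\gamma^2$ is conjugation by $u^{\pm1}$, and $u$ has eigenvalues $\lambda,\lambda^{-1},1$. If $\gamma$ fixes a matrix of rank one with image $\bC v$, then $b(v,\cdot)=-b(\cdot,v)$, so $\lambda=-1$. Hence an outer reflection of finite order has order $4$, and its square is $\diag(-1,-1,1)$.

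The group $H$ is cyclic, is generated by reflections by Lemma \ref{reflections}, and contains an outer automorphism. So it has order $4$, with the stated involution.
\end{proof}

\begin{coro}\label{involution}
If $H\subset G$ has order $2$, then $\Sing Y_H$ has codimension at least $6$.
\end{coro}
\begin{proof}
By Proposition \ref{four}, $H$ fixes every $T$ pointwise and lifts over its general point. As in Step 1, $Y_H$ is smooth there. We conclude by (S3) and (S1).
\end{proof}

\begin{rema}
Stabilizers of order $4$ cannot be excluded locally. The quotient $\cN/(\bZ/4)$ is a Slodowy slice in the nilpotent cone of $\mathfrak{sl}_4$, and has a symplectic resolution; see \cite{BBF}.
\end{rema}

\section{Singularities of codimension six}\label{secsix}
The results of this section involve no group action. The first step of the next proof is the standard argument of \cite{CMS} and \cite[Section 2.1]{WW}. We do not need the classification of isolated singularities with a symplectic resolution given in the recent preprint \cite{LiLi}.

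\begin{prop}\label{six}
Let $Y\to X_1\to X$ be small birational morphisms of normal projective varieties, with $Y$ hyper-K\"ahler. Suppose that a $\bQ$-divisor $\beta$ on $Y$ is ample over $X_1$, and that its image on $X$ is $\bQ$-Cartier in codimension $4$. Then $X_1\to X$ is an isomorphism at the general point of every codimension $6$ component $S$ of $\Sing X_1$.
\end{prop}
\begin{proof}
Let $y\in S$ be very general, $y'\in X$ its image, and $P\subset Y$ the fiber over $y$.

\smallskip
\noindent\emph{Step 1: the components of $P$.} By semismallness, $\dim P\le3$ and the exceptional locus of $Y\to X_1$ has codimension at least $3$ near $P$. Let $\Lambda$ be a component of $P$ and $x\in\Lambda$ a general point. By \cite{Kaw}, $\Lambda$ contains rational curves through $x$. Call those of least $\beta$-degree \emph{minimal}. They form a proper family, of dimension at least $2$ by (S4). By bend-and-break, only finitely many of them pass through any given point other than $x$. Hence $\dim\Lambda=3$, and every point of $\Lambda$ lies on a minimal curve.

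Semismallness of $Y\to X$ now shows that the image $S'$ of $S$ has codimension $6$. So the fiber over $y'$ of any symplectic resolution of $X$ has dimension at most $3$.

\smallskip
\noindent\emph{Step 2: a flop that meets $P$.} Suppose that $X_1\to X$ is not an isomorphism at $y$. Let $L$ be the pullback of an ample divisor of $X_1$. There is an irreducible curve $\Gamma\subset Y$ over $y'$ which meets $P$ and has $L\cdot\Gamma>0$. Put $D_s=\beta+sL$. It is ample for $s\gg0$. Choose a rational $s_0$ with $D_{s_0}\cdot\Gamma<0$, and run the $D_{s_0}$-minimal model program over $X$ with scaling of an ample $D_s$. The relative stable base locus of $D_{s_0}$ contains $\Gamma$, so some step is not an isomorphism near $P$.

Let $M\to M_0\leftarrow M^+$ be the first such step, $R$ its ray, and $B\subset M$ its exceptional locus. We regard $P$ as a subset of $M$, and choose a component $\Lambda$ that meets $B$. There is $s>s_0$ with $D_s\cdot R=0$. Thus $L\cdot R>0$, and $D_s$ descends to $M_0$. On $\Lambda$ the divisor $D_s$ agrees with $\beta$, so $\Lambda\to M_0$ is finite. We claim that
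\begin{equation}\label{dimbound}
\dim(\Lambda\cap B)\le1,\qquad\text{and }\ \dim(\Lambda\cap B)=0\ \text{ if }s\ne0.
\end{equation}
Indeed, $\Lambda\cap B$ maps finitely into the fiber of $\Sing M_0$ over $y'$. Components of $\Sing M_0$ of codimension at least $6$ have finite fiber over $y'$. A component of codimension $4$ does not map into $S'$, by (S3), so its fiber over $y'$ has dimension at most $1$. If there is such a component, $R$ is spanned by a curve over a general point of a codimension $4$ component of $\Sing X$. Then $\beta\cdot R=0$, and so $s=0$. This proves \eqref{dimbound}.

\smallskip
\noindent\emph{Step 3: too many minimal curves.} Choose $x\in\Lambda$ general. It lies neither on $B$ nor on another component of the fiber of $M$ over $y'$. Let $C$ be a minimal curve through $x$ that meets $B$, and $C^+\subset M^+$ its strict transform. Since $L\cdot R>0$, the negativity lemma gives $L\cdot C^+>L\cdot C=0$. Also $D_s\cdot C^+=D_s\cdot C=\beta\cdot C$.

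The deformations of $C^+$ are contracted over $X$, so they stay in a subset of codimension at least $2$. If $s=0$, then $\beta\cdot C^+>0$, and they lie over the locus where $\beta$ is not $\bQ$-Cartier. By semismallness they then stay in a subset of codimension at least $3$. By (S4) and \eqref{dimbound}, the deformations of $C^+$ through $x$ form a family of dimension greater than $\dim(\Lambda\cap B)$.

Their strict transforms in $M$ pass through $x$ and lie over $y'$, hence in $\Lambda$. They have the same $D_s$-degree as $C$, so they are minimal. They all meet $B$, because their $L$-degree in $M^+$ is positive. This is impossible, since each point of $\Lambda\cap B$ lies on only finitely many minimal curves.
\end{proof}

\begin{coro}\label{rankone}
Let $Y\to X$ be a small resolution with $Y$ projective hyper-K\"ahler, and suppose that $\Sing X$ has codimension $6$. Let $y'$ be a very general point of a codimension $6$ component of $\Sing X$. Then the classes which are $\bQ$-Cartier at $y'$ form a hyperplane in $N^1(Y)_\bQ$.
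\end{coro}
\begin{proof}
By (S5), we must show that the curves over $y'$ are numerically proportional. If not, some divisor $D$ is positive on one such curve $C$ and negative on another. Let $M\to M_0$ be the first contraction in the $D$-minimal model program over $X$ which is not an isomorphism over $y'$. It does not contract $C$. So the connected fiber of $M_0$ over $y'$ has positive dimension, and it contains a singular point of $M_0$. By (S3) and the choice of $y'$, this is a very general point of a codimension $6$ component of $\Sing M_0$. This contradicts Proposition \ref{six}, applied to $M\to M_0\to X$ with $\beta$ ample.
\end{proof}

\section{Proof of Theorem \ref{covers}}\label{secproof}
\begin{lem}\label{chain}
Let $X$ be $Y'$ or $Y_H$, where $H\subset G$ is generated by a reflection, and suppose that $\Sing X$ has codimension at least $6$. Then $|H|\le3$, and the fixed locus of $H$ has exactly one component $F$ of codimension $2$. If $|H|=3$ and $n\ge3$, then $F$ contains a codimension $6$ component of $\Sing X$.
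\end{lem}
\begin{proof}
Put $k=|H|$, and let $W\to X/H$ be a terminalization. Let $F$ be a fixed component of codimension $2$, and $F^\circ=F\setminus\Sing X$. Along $F^\circ$ the quotient has transversal $A_{k-1}$ singularities, and $W$ is their minimal resolution. For $k\ge3$ the normal bundle of $F^\circ$ splits into two eigenbundles. So in all cases there are $k-1$ exceptional divisors $E_1,\dots,E_{k-1}$ over $F$, forming a chain over $F^\circ$.

If $k\ge4$, then $E_1$ and $E_3$ meet only over $\Sing X$. The same holds for divisors over two different fixed components. Both contradict Lemma \ref{fujiki}(a). If $k=3$, then over $F^\circ$ the transversal intersection $E_1\cap E_2$ is isomorphic to the symplectic manifold $F^\circ$. By adjunction, $E_1+E_2$ is trivial on it. So $E_1E_2(E_1+E_2)$ vanishes over the complement of $F\cap\Sing X$. For $n\ge3$, Lemma \ref{fujiki}(a) shows that $F\cap\Sing X$ has codimension at most $6$.
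\end{proof}

\subsection{The case $n\ge3$}\label{higher}
We first show that $\Sing Y'$ has no component of codimension $4$. Suppose that $T$ is one. By Proposition \ref{four}, $G$ contains an involution $\iota$. Put $H=\langle\iota\rangle$. The fixed locus of $\iota$ on $Y_H$ has a component $F$ of codimension $2$, and a component $\Omega$ of codimension $4$ which dominates $T$. Moreover $\Omega$ lies in the exceptional locus of $Y_H\to Y'$.

Let $W$ be a terminalization of $Y_H/H$. At the general point of $\Omega$ the quotient has the terminal $\bQ$-factorial singularity $\bC^{2n-4}\times\bC^4/\pm1$. So $\Omega$ gives a component of $\Sing W$ of dimension $2n-4>0$. Lemma \ref{fujiki}(b), applied to the divisor over $F$, gives $\dim(\Omega\cap F)\ge2n-6$. Distinct fixed components meet only at singular points. By Corollary \ref{involution}, $\Omega$ therefore contains a codimension $6$ component $S$ of $\Sing Y_H$.

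Let $L$ be ample on a small resolution $Y\to Y_H$, and put
$$\beta=L-\iota^*L=2L-(L+\iota^*L).$$
By \eqref{invariant}, $\beta$ is ample over $Y_H$. By Proposition \ref{four}, it is trivial on the plane over the general point of each codimension $4$ component of $\Sing Y'$. So it is $\bQ$-Cartier on $Y'$ in codimension $4$. Proposition \ref{six} says that $Y_H\to Y'$ is an isomorphism at the general point of $S$. This contradicts $S\subset\Omega$.

Thus $\Sing Y'$ has codimension at least $6$, and by (S3) so does every $\Sing Y_H$. By Lemma \ref{chain}, reflections have order $2$ or $3$. Suppose that one of them generates a group $H$ of order $3$. By the same lemma, $H$ fixes pointwise a codimension $6$ component of $\Sing Y_H$. By Corollary \ref{rankone}, the classes which are $\bQ$-Cartier at a very general point of it form an $H$-stable hyperplane in $N^1(Y)_\bQ$. A one-dimensional rational representation of $H$ is trivial, so some invariant class lies outside this hyperplane. This contradicts \eqref{invariant}.

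Hence all reflections are involutions, and $m=2$ by Lemma \ref{reflections}.

\subsection{The case $n=2$}\label{fourfolds}
For a hyper-K\"ahler fourfold $M$ put $a(M)=\int\mathrm{td}_M^{1/2}$. If $q(\alpha)\neq0$, then
\begin{equation}\label{HS}
a(M)=\frac{(\int c_2\alpha^2)^2}{384\int\alpha^4}=\frac78-\frac{\chi_{\rm top}(M)}{3456}<1.
\end{equation}
The first equality is the Hitchin--Sawon formula \cite{HS}, the second follows from $\chi(\cO_M)=3$, and the inequality is in \cite{Ji}. Computations like the following one are made for known examples in \cite[Section 3]{BS}.

Let $h$ be a symplectic automorphism of order $p\in\{2,3\}$ of $Y$ whose fixed locus consists of a connected surface $F$ and $\nu$ points, with $\nu=0$ if $p=3$. Then $F$ is an abelian or a $K3$ surface. Put $e=c_2(F)\in\{0,24\}$ and $c=c_2(N)$, where $N$ is the normal bundle. The holomorphic Lefschetz formula for $\cO_Y$ reads
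\begin{equation}\label{lefschetz}
3=\frac e{48}+\frac{c+\nu}{16}\quad(p=2),\qquad\qquad 3=\frac e{36}+\frac c6\quad(p=3).
\end{equation}

Let $W$ be the terminalization of $Y/\langle h\rangle$ and $E$ an exceptional prime divisor. Then $E=\bP(N)$ if $p=2$. If $p=3$, then $N=\mathcal L\oplus\mathcal L^{-1}$ and $E=\bP(\cO\oplus\mathcal L^3)$. Since $E|_E=K_{E/F}$, we get $\kappa:=E^4=2p^2c$ and
\begin{equation}\label{ctwo}
c_2(W)|_E=c_2(F)-E^2|_E.
\end{equation}
Let $\alpha$ be pulled back from a very ample class on $Y/\langle h\rangle$, and put $d=\int_F\alpha^2$. Then $E^2\alpha^2=-2d$ and $c_2(W)E^2=-2e-\kappa$. By (S6), $x^4$ is proportional to $q(x)^2$ and $c_2(W)x^2$ to $q(x)$. Taking $x=\alpha+sE$ gives $q(\alpha)/q(E)=-6d/\kappa$, and
\begin{equation}\label{onW}
\int_W\alpha^4=\frac{36d^2}\kappa,\qquad\int_Wc_2\alpha^2=\Big(6+\frac{12e}\kappa\Big)d.
\end{equation}
Two general hyperplanes cut out on $Y/\langle h\rangle$ a surface with $d$ points of type $A_{p-1}$. Comparing the Euler characteristics of its preimages in $Y$ and in $W$, we find
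\begin{equation}\label{onY}
\int_Y\alpha^4=p\int_W\alpha^4,\qquad\int_Yc_2\alpha^2=p\int_Wc_2\alpha^2-(p^2-1)d.
\end{equation}

Suppose that $m$ is even, and let $H=\langle\iota\rangle$ have order $2$. By Corollary \ref{involution} we may take $Y=Y_H$. By Lemmas \ref{reflections} and \ref{chain}, $\iota$ has exactly one fixed surface $F$, and no isolated fixed point over the smooth locus of $Y'$. By Proposition \ref{four}, the plane over each singular point of $Y'$ contains one isolated fixed point and one line of $F$. So $F$ contains $\nu$ disjoint smooth rational curves. Equations \eqref{HS}--\eqref{onY} give
$$a(Y)=\frac{(3c+e)^2}{384c},\qquad c=48-\nu-\frac e3.$$
If $F$ is abelian, then $\nu=0$ and $a(Y)=9/8$. If $F$ is a $K3$ surface, then $\nu\le16$ by \cite{Ni}, and
$$a(Y)-1=\frac{(16-\nu)(112-3\nu)}{128(40-\nu)}\ge0.$$
Both contradict \eqref{HS}.

So $m$ is odd, and $Y=Y'$ by Proposition \ref{four}. By Lemmas \ref{reflections} and \ref{chain}, $m=3$ and the fixed locus of $G$ is a connected surface $F$. This completes the proof of Theorem \ref{covers}.\qed

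\begin{prop}\label{triple}
If $n=2$, then $(b_2,b_3)$ equals $(23,0)$ for $Y$ and $(7,8)$ for $Z$.
\end{prop}
\begin{proof}
Here $W=Z$, so $a(Z)=(\kappa+2e)^2/(384\kappa)$, with $\kappa=18c=324-3e$. If $e=24$, then $a(Z)=625/672$, and by \eqref{HS} $\chi_{\rm top}(Z)$ is not an integer. So $F$ is abelian. Then $a(Z)=27/32$ and $a(Y)=25/32$, whence $\chi_{\rm top}(Z)=108$ and $\chi_{\rm top}(Y)=324$. A hyper-K\"ahler fourfold satisfies Salamon's relation $\chi_{\rm top}=48+12b_2-3b_3$ and Guan's bound $b_2\le23$; see \cite{Gu}. This gives the assertion on $Y$. Finally $b_3(Z)=2b_1(F)=8$, so $b_2(Z)=7$.
\end{proof}

\section{Double covers}\label{secdouble}
Let $n\ge3$ and $m=2$. By \S\ref{higher} and Lemmas \ref{reflections} and \ref{chain}, $\Sing Y'$ has codimension at least $6$ and $F=\Sing Z'$ is irreducible. The resolution $\rho$ has a single exceptional divisor $E$. Outside a subset of codimension at least $6$ in $Z'$, the variety $F$ is smooth and $E\to F$ is a $\bP^1$-bundle. Let $-\tau$ be the mean of the roots of $R_Z$.

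\begin{prop}\label{double}
We have $E\sim2\delta$ for a divisor $\delta$ such that
$$H^2(Z,\bZ)=\bZ\delta\oplus\delta^\perp,\qquad R_Z(q(\delta))=0,\qquad -2q(\delta)\le\tau.$$
\end{prop}
\begin{proof}
The normalization of $Z$ in $\bC(Y)$ is a double cover, \'etale outside $E$. As $Z$ is simply connected, it is branched along $E$. So it is given by $\cO\oplus\cO(-\delta)$ with $2\delta\sim E$. A general fiber $\ell$ of $E\to F$ has $\delta\cdot\ell=-1$, and its class is proportional to $q(\delta,\cdot)$ \cite[Section 3]{Ma2}. Hence $q(\delta,x)/q(\delta)\in\bZ$ for all integral $x$, which gives the splitting.

The divisor $-\delta$ is $\rho$-ample. By Kawamata--Viehweg vanishing, $R\rho_*\cO(-\delta)$ is the anti-invariant part of $\pi_*\cO_{Y'}$. Since $G$ acts trivially on $H^*(Y',\cO)=H^*(Y,\cO)$, we get $\chi(Z,-\delta)=0$.

Let $A$ be ample on $Z'$. Formula \eqref{ctwo} holds where $E\to F$ is a $\bP^1$-bundle, so
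\begin{equation}\label{ctwoF}
\int_Z(c_2(Z)+E^2)E^2A^{2n-4}=-2\,c_2(F)\cdot A^{2n-4}.
\end{equation}
Write $R_Z(q)=r(q^n+n\tau q^{n-1}+\cdots)$. Then $\int x^{2n}=(2n)!\,rq(x)^n$ and $\int c_2x^{2n-2}=12(2n-2)!\,rn\tau q(x)^{n-1}$. Taking $x=A+sE$ shows that the left side of \eqref{ctwoF} is a positive multiple of $q(E)(q(E)+2\tau)$. The normalization of $F$ is symplectic and smooth in codimension $3$, so $c_2(F)\cdot A^{2n-4}\ge0$ by Miyaoka's theorem \cite{Mi}. As $q(E)=4q(\delta)<0$, the inequality follows.
\end{proof}

\subsection{The known deformation types}
\begin{prop}\label{known}
If $Z$ is of a known type, then $Z$ is of type OG6 and $Y$ is of type $K3^{[3]}$.
\end{prop}
\begin{proof}
Put $q(\delta)=-2k$. The discriminant group of $H^2(Z,\bZ)$ is $\bZ/2k\oplus D$, where $D$ is that of $\delta^\perp$. The reflection in $\delta$ acts on it as $(-1,1)$, and is a monodromy operator \cite[Theorem 1.1]{Ma2}. For the polynomials $R_Z$ below, see \cite{RO}.

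For $K3^{[n]}$ the discriminant group is $\bZ/(2n-2)$, and monodromy acts on it by $\pm1$ \cite[Section 9]{Ma1}. So $k=1$ or $k=n-1$. Here $R_Z(q)=\binom{q/2+n+1}n$ and $\tau=n+3$. The first case is excluded by $R_Z(-2)=1$, and the second by $4(n-1)>n+3$.

For $\Kum^n$ the group is $\bZ/(2n+2)$, and a monodromy operator acts on it by its determinant \cite{Mo}. So $k=n+1$. Here $R_Z(q)=(n+1)\binom{q/2+n}n$ and $\tau=n+1<4k$, a contradiction. For OG10 the group has order $3$, which is also impossible.

So $Z$ is of type OG6. Its lattice is $U^3\oplus\langle-2\rangle^2$, hence $k=1$ and $\delta^\perp\cong U^3\oplus\langle-2\rangle$. All orientation preserving isometries are monodromy operators \cite{MR}. So $\delta$ is a parallel transport of half the exceptional divisor of O'Grady's resolution. The period map for locally trivial deformations of O'Grady's singular sixfold is surjective \cite{BL1}. Hence there is such a deformation, with resolution $K$ and exceptional divisor $2\delta_K$, and a parallel transport Hodge isometry $H^2(Z)\to H^2(K)$ sending $\delta$ to $\delta_K$.

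By \cite[Theorem 1.6]{Ma1}, this isometry is $w\circ f_*$, where $f:Z\dashrightarrow K$ is birational and $w$ is in the Coxeter group generated by the reflections in prime exceptional divisors. So $f_*\delta$ and $\delta_K$ define conjugate simple reflections. If these were distinct, they would be joined in the Coxeter diagram by edges with odd labels, here equal to $3$. Some conjugate $\delta'$ of $\delta$ would then have $q(\delta,\delta')=\pm1$, contradicting the splitting. Hence $f$ sends $E$ to the exceptional divisor of $K$. The double cover of $K$ branched along this divisor is birational to a manifold of type $K3^{[3]}$, by \cite{MRS} and \cite[Theorem 4.1]{FF}.
\end{proof}

\subsection{Sixfolds}
\begin{prop}\label{sixfolds}
If $n=3$, then up to rescaling the variable, $R_Z$ and $R_Y$ are the Riemann--Roch polynomials of OG6 and $K3^{[3]}$.
\end{prop}
\begin{proof}
Rescale $q$ so that $q(\delta)=-1$. Then $\tau\ge2$. The roots of $R_Z$ are symmetric about $-\tau$ \cite{NW}, one of them is $-1$, and $R_Z(0)=4$. Thus
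$$R_Z(q)=\frac{4(q+1)(q+\tau)(q+2\tau-1)}{\tau(2\tau-1)}.$$
By semismallness $E$ is smooth in codimension $1$, hence normal. Vanishing for $-E$ gives $R\rho_*\cO_E=\cO_F$. So $F$ is a normal symplectic fourfold with isolated singularities, and $\chi(F,\alpha)=R_Z(q(\alpha))-R_Z(q(\alpha)-4)$ for $\alpha\in\mathrm{Pic}\,Z'$. Comparing coefficients,
\begin{equation}\label{onF}
\chi(\cO_F)=4+\frac{12(\tau-4)(2\tau-5)}{\tau(2\tau-1)},\qquad\frac{(\int_Fc_2\alpha^2)^2}{384\int_F\alpha^4}=\frac{12(\tau-2)^2}{\tau(2\tau-1)}.
\end{equation}
By the Fujiki relations on $Z$, the second formula also holds for $\alpha=\sigma+\bar\sigma$. Note that $\chi(\cO_F)\ne3$, since $26\tau^2-157\tau+240$ has no real root.

By the decomposition theorem \cite{Dr}, $F$ has a quasi-\'etale cover $\widehat F$ which is an abelian fourfold, an irreducible symplectic variety, or a product $F_1\times F_2$ of a $K3$ surface with an abelian or $K3$ surface. The second case gives $\chi(\cO_F)=3$, so it is excluded. In the third we may assume that the cover is Galois. If the Galois group exchanges the factors, then again $\chi(\cO_F)=3$. So both summands of $\sigma=\sigma_1+\sigma_2$ descend to $F$.

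Put $\gamma=c_2(Z)+E^2$. We claim that $E\gamma\sigma=\lambda E\sigma^2\bar\sigma$ in $H^*(Z,\bC)$ for some $\lambda$. Let $\Lambda_\sigma$ be the dual Lefschetz operator of $\sigma$. Its commutator with multiplication by $E$ lies in the subalgebra $\mathfrak{so}(H^2)$ of the Looijenga--Lunts--Verbitsky algebra \cite{LL}. It is thus a derivation of type $(-1,1)$ that kills $c_2(Z)$. Since $H^{0,2}=\bC\bar\sigma$, we get $\Lambda_\sigma(E\gamma)\in\bC E\bar\sigma$. So $E\gamma$ is the sum of a multiple of $E\sigma\bar\sigma$ and a $\sigma$-primitive class of type $(3,3)$. The latter is killed by $\sigma$, which proves the claim.

Restrict this identity to $E$ and integrate it against $\bar\sigma_i$. We get $\int_Fc_2\sigma\bar\sigma_i=\lambda\int_F\sigma^2\bar\sigma\bar\sigma_i$, that is, $c_2(F_j)=2\lambda\int_{F_j}\sigma_j\bar\sigma_j$ for $j=1,2$. So both factors are $K3$ surfaces, of the same volume. Then $\chi(\cO_F)=4$, and the second quantity in \eqref{onF} is $1/\deg(\widehat F/F)$. But $\chi(\cO_F)=4$ forces $\tau\in\{4,5/2\}$, and this quantity is then $12/7$ or $3/10$. So the third case is excluded too.

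Hence $\widehat F$ is abelian, and $\tau=2$ by \eqref{onF}. Thus $R_Z(q)=4\binom{q+3}3$. For $\alpha\in\mathrm{Pic}\,Z'$ with $q(\alpha)=q$, we obtain $\chi(Y,\alpha)=R_Z(q)+R_Z(q-1)=\binom{2q+4}3$.
\end{proof}

\section{Examples; proof of Theorems \ref{main} and \ref{exceptions}}\label{secexamples}
\begin{prop}\label{converse}
Let $Y\dashrightarrow Z$ be a cyclic cover of degree $m$. There is a degeneration whose smooth fibers are deformations of $Y$, and whose central fiber is irreducible, of multiplicity $m$, and birational to $Z$.
\end{prop}
\begin{proof}
Let $A$ be the pullback to $Y'$ of an ample line bundle on $Z'$. By \cite[Theorem 2.2]{Na1}, $\Def(Y)\to\Def(Y')$ is a finite surjection of smooth germs, covered by a contraction of the universal families. The locus $B=\Def(Y',A)$ is defined by one equation, since $h^2(\cO_{Y'})=1$. Its preimage is the smooth hypersurface $\Def(Y,A)$, so $B$ is smooth. A very general deformation of $(Y,A)$ has Picard number $1$, so nothing is contracted on it. Hence the fibers over $B$ are smooth deformations of $Y$ outside a proper analytic subset $B_0$.

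As $Y'$ has no vector fields, its Kuranishi family is universal, and $G$ acts on the family over $B$. Choose coordinates $z_i$ on $B$ on which a generator acts by $\zeta^{a_i}$, where $\zeta=e^{2\pi i/m}$ and $1\le a_i\le m$. For general constants $c_i$, the arc $z_i=c_is^{a_i}$ is not contained in $B_0$. Pulling back along it gives a projective family $\cY$ over a small disk, smooth for $s\ne0$, with central fiber $Y'$ and with an action of $G$ covering $s\mapsto\zeta s$. Put $\cX=\cY/G$ and $t=s^m$. Then $\cX$ is normal. The quotient map is \'etale at the general point of $Y'$, so the central fiber is $mZ'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exceptions}]
All $K3$ surfaces are deformation equivalent, and the case $m=1$ is Theorem \ref{klsv}. So let $n\ge2$ and $m>1$, and let $Y\dashrightarrow Z$ be the cover given by Proposition \ref{reduction}. Theorem \ref{covers} leaves only the two stated cases. For $A$ ample on $Z'$ we have $\int_YA^{2n}=m\int_ZA^{2n}$. If $Y$ and $Z$ had the same Fujiki constant, then $m\in\{2,3\}$ would be the $n$-th power of a rational number. So they are not deformation equivalent. Theorem \ref{exceptions} follows from Propositions \ref{triple}, \ref{sixfolds} and \ref{known}.

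It remains to give the examples. Let $Y$ be the variety of lines of a smooth cubic fourfold $f(x_0,x_1,x_2)+g(x_3,x_4,x_5)=0$, and let $\mu_3$ act on the last three coordinates. Then $Y/\mu_3$ is birational to the generalized Kummer fourfold of the abelian surface $\{f=0\}\times\{g=0\}$ (\cite[1.7(iv)]{Na1}, \cite[Section 3]{Kwt}). By \cite{MRS}, O'Grady's sixfold has a rational double cover of type $K3^{[3]}$. Proposition \ref{converse} turns these covers into degenerations with $(n,m)=(2,3)$ and $(3,2)$.
\end{proof}

\end{document}
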